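\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fp}{\mathfrak{p}}
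\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oB}{\overline{B}}

\begin{document}
\title{$F$-finite modules as local cohomology modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a polynomial ring over an infinite perfect field of characteristic $p>0$. Lyubeznik proved that the local cohomology modules $H^i_I(R)$ are $F$-finite $F$-modules. We prove a converse: every $F$-finite $F$-module whose support has codimension at least $8$ is isomorphic to $H^4_I(R)$ for an ideal $I$ of height $3$. The condition on the support can be dropped after adjoining six variables, and graded modules come from homogeneous ideals. In particular, every module $H^{i_1}_{J_1}\cdots H^{i_s}_{J_s}(R)$ with $i_1\geq 8$ is a single fourth local cohomology module of the same ring $R$.
\end{abstract}

\maketitle

\section{Introduction}
Consider $R=K[x_1,\dots,x_n]$, where $K$ is an infinite perfect field of characteristic $p>0$, and let $\sD$ be its ring of $K$-linear differential operators. The modules $H^i_I(R)$ are rarely finitely generated, and they are usually studied by placing them in a larger class that has good properties. Lyubeznik \cite{Lyu} showed that they are $F$-finite $F$-modules, hence $\sD$-modules of finite length. When $I$ is homogeneous they are graded $F$-modules \cite{Zha}, and Ma and Zhang \cite{MZ} showed that they are Eulerian graded $\sD$-modules.

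This leaves the question of how much larger these classes are. Do local cohomology modules have some further structure that $F$-finite modules lack? Our main result (proved in Section 5) is that they do not, outside of small codimension.

\begin{theorem}\label{main}
Let $M$ be a nonzero $F$-finite $F$-module over $R$ whose support has codimension at least $8$.
\begin{enumerate}
\item There is an ideal $I\subset R$ of height $3$ such that $M\cong H^4_I(R)$ as $F$-modules, hence also as $\sD$-modules.
\item If $M$ is a graded $F$-module, then $I$ can be chosen homogeneous and the isomorphism degree-preserving.
\item If the support of $M$ has codimension at least $9$, then the ideal in \textup{(1)} can be chosen prime.
\end{enumerate}
\end{theorem}

Some condition on the support is necessary (Remark \ref{small codim}). It disappears if one passes to a larger affine space by Kashiwara's equivalence.

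\begin{theorem}\label{six}
Let $S=R[y_1,\dots,y_6]$. For every $F$-finite $F$-module $M$ over $R$ there is an ideal $I\subset S$ of height $3$ and an isomorphism of $F$-modules
\[H^4_I(S)\cong M\otimes_R H^6_{(y_1,\dots,y_6)}(S).\]
If $M$ is a graded $F$-module, then $I$ can be chosen homogeneous and the isomorphism degree-preserving.
\end{theorem}

Theorem \ref{main} has consequences that do not mention $F$-modules. For example, for every ideal $J$ and every $i\geq 8$ there is an ideal $I$ of the same ring with $H^i_J(R)\cong H^4_I(R)$. The same holds for finite direct sums of such modules and for iterated local cohomology (Corollary \ref{iterated}).

The closest earlier realization theorem that we know is due to Evans and Griffith \cite{EG}. They prescribe, up to a shift, the intermediate modules $H^i_{\fm}(R/P)$ of a graded domain when these have finite length. Their theorem does not prescribe the Frobenius action, which is what determines $H^{n-i}_P(R)$ (\cite{HS}, \cite{Lyu}). Particular local cohomology modules with unexpected $\sD$-module and $F$-module lengths were constructed in \cite{KMSZ}; see \cite{WZ} for a survey.

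Our construction uses several classical ideas. The algebras of Section 3 are coordinate rings of torsors under the finite group schemes that Drinfeld \cite{Dri} attaches to modules with a Frobenius action. They are assembled as in the Dold--Kan model of an Eilenberg--MacLane space. Obtaining varieties with prescribed cohomology from classifying spaces goes back to Serre \cite{Ser}. The computation in Section 4 is modeled on Hochster's formula for Stanley--Reisner rings and on Ishida's complex (see \cite{BH}). These ideas alone would produce a variety too large to lie in $\Spec R$. We lower its dimension by replacing a simplex with a four-dimensional polytope in which any two facets meet.

Section 2 reduces the problem to finding an algebra of dimension $n-3$ with a prescribed cohomology module of its dualizing complex. Section 3 encodes $M$ in a cubical diagram of finite free $R$-algebras, and Section 4 builds the required algebra from this diagram and a polytope. The theorems are deduced in Section 5, and their hypotheses are discussed in Section 6.

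The following notation is used throughout. We give $R$ the standard grading and put $\fm=(x_1,\dots,x_n)$. Base change along the Frobenius endomorphism of $R$ is denoted by $F(-)$, and restriction of scalars along a ring map $s$ by $s_*$. An $F$-module is an $R$-module $M$ with an isomorphism $M\to F(M)$. It is a graded $F$-module if $M$ is graded and this isomorphism preserves degrees, where $\deg(g\otimes z)=\deg g+p\deg z$. We write $\codim M$ for the codimension of $\Supp M$ in $\Spec R$, and $[r]$ for $\{1,\dots,r\}$.

\section{$F$-modules attached to finitely generated algebras}
The purpose of this section is Proposition \ref{projection}, which turns an abstract algebra into an ideal of $R$. We first recall the facts that we need.

An $R$-linear map $\beta\colon N\to F(N)$, called a \emph{generating morphism}, gives an $F$-module
\[\langle N\rangle=\varinjlim\,(N\to F(N)\to F^2(N)\to\cdots),\]
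and $(N,\beta)\mapsto\langle N\rangle$ is an exact functor. The \emph{$F$-finite} modules are those that arise from a finitely generated $N$. One can then choose $\beta$ injective, in which case $N$ is called a \emph{root} and $\Supp N=\Supp\langle N\rangle$. The $F$-finite modules are closed under $F$-submodules, quotients, extensions and local cohomology. Every $F$-module is a $\sD$-module, and maps of $F$-modules are $\sD$-linear. For all this see \cite[\S\S1, 2, 5]{Lyu}.

A \emph{Frobenius action} on an $R$-module $L$ is an additive map $\varphi\colon L\to L$ with $\varphi(gl)=g^p\varphi(l)$, or equivalently an $R$-linear map $F(L)\to L$. If $L$ is finitely generated, it induces a generating morphism on $\Ext^i_R(L,R)$, and we set
\[\cH^i(L)=\langle\Ext^i_R(L,R)\rangle .\]
Short exact sequences compatible with the actions give long exact sequences. The module $\cH^i(L)$ vanishes if $\varphi$ is nilpotent or if $i<\codim L$. Algebras always carry the action $a\mapsto a^p$, and $\cH^i(R/I)\cong H^i_I(R)$ by \cite[\S1]{Lyu}.

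A \emph{Cartier module} is a module $D$ with an additive map $\kappa\colon D\to D$ such that $\kappa(g^pz)=g\kappa(z)$. Tensoring with $\omega_R^{-1}$ identifies finitely generated Cartier modules over $R$ with generating morphisms of finitely generated modules. The resulting functor $D\mapsto\langle D\rangle$ is exact, and it kills the modules on which $\kappa$ is nilpotent \cite[\S5.2]{BB}. The generating morphism on $\Ext^i_R(L,R)$ corresponds to the Grothendieck dual of $\varphi$ on $\Ext^i_R(L,\omega_R)$.

For a finitely generated $K$-algebra $A$, let $\omega_A^\bullet$ be its dualizing complex over $K$. The trace of Frobenius makes
\[D_j(A)=H^{-j}(\omega^\bullet_A)\]
a Cartier module over $A$. For a finite map of $K$-algebras $s\colon R\to A$, duality gives
\begin{equation}\label{duality}
\cH^i(s_*A)\cong\langle s_*D_{n-i}(A)\rangle .
\end{equation}
This remains true if $s$ acts on $K$ by an automorphism. Indeed, the dualizing complexes are pulled back from the Cartier module $(K,\lambda\mapsto\lambda^{1/p})$, which every automorphism of $K$ preserves.

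The algebras below may have two gradings. We call the first one \emph{weight}, and keep the word \emph{degree} for the one that extends the grading of $R$.

\begin{proposition}\label{projection}
Let $A=A_0\oplus A_1\oplus\cdots$ be graded by weight, where $A_0$ is a quotient of $R$ of dimension $d$, and let $A_+=A_1\oplus A_2\oplus\cdots$. Assume that
\begin{enumerate}
\item[(a)] $A$ is finite over $A_0[t_1,\dots,t_k]$, where $t_j\in A_1$ and $k\geq 3$;
\item[(b)] $\dim A=d+k=n-3$;
\item[(c)] $A_+$ annihilates $D=D_{n-4}(A)$.
\end{enumerate}
Regard $D$ as a Cartier module over $R$ through $R\to A_0$. Then $\langle D\rangle\cong H^4_I(R)$ for an ideal $I$ of height $3$.

If $\Spec A$ is irreducible, then $I$ can be chosen prime. If $A$ is also a graded $R$-algebra in which $A_+$ is homogeneous and each $t_j$ has degree $1$, then $I$ can be chosen homogeneous.
\end{proposition}

\begin{proof}
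We perturb the map $R\to A$ to a finite map that is injective on geometric points outside codimension $6$.

After a linear change of variables, $A_0$ is finite over $K[x_1,\dots,x_d]$. Define elements of $A$ by $g_i=x_i$ for $i\leq d$ and $g_{d+j}=x_{d+j}+t_j$ for $1\leq j\leq k$. Both $A_0$ and the $t_j$ are integral over $P=K[g_1,\dots,g_{n-3}]$, so $A$ is finite over $P$. Put
\[\Omega=A\otimes_PA,\qquad \delta(a)=a\otimes1-1\otimes a,\qquad Y=\Spec\Omega\setminus V(\delta(A)).\]
Thus $Y$ is the complement of the diagonal, and $\dim Y\leq n-3$.

Let $\fp\in Y$ with $\dim\Omega/\fp>d$. We claim that $\delta(A_+)\not\subset\fp$. The ring $\Omega/(A_+\otimes1)$ is finite over $A_0$, so there is $a\in A_+$ with $a\otimes1\notin\fp$. Choose $b\in A$ with $\delta(b)\notin\fp$. The identity
\[\delta(ab)=(a\otimes1)\delta(b)+(1\otimes b)\delta(a)\]
shows that $\delta(a)$ and $\delta(ab)$ are not both in $\fp$, which proves the claim. Moreover $\delta$ is $P$-linear, and some $g_i$ lies outside $\fp$ because $\dim\Omega/\fp>0$. So in the graded case there are homogeneous $a\in A_+$ with $\delta(a)\notin\fp$ in every sufficiently large degree.

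A $K$-vector space is not a finite union of proper affine subspaces. Hence, given $i$ and finitely many such primes, there is a power $q_i$ of $p$ and an element $a_i\in A_+$ such that $\delta(x_i^{q_i}+a_i)$ lies in none of them. In the graded case we can take $a_i$ homogeneous of degree $q_i$. We choose $g_i=x_i^{q_i}+a_i$ in this way for $i=n-2,n-1,n$ in turn. At each step we use the generic points of the components of dimension greater than $d$ of the subset of $Y$ on which the previous $\delta(g_j)$ vanish. Since $d\leq n-6$, the set
\[Y'=Y\cap V(\delta(g_{n-2}),\delta(g_{n-1}),\delta(g_n))\]
has dimension at most $n-6$.

Put $q_i=1$ for $i\leq n-3$, and let $q=p^e$ be the largest $q_i$. Define $s\colon R\to A$ by $s(\lambda)=\lambda^q$ for $\lambda\in K$ and $s(x_i)=g_i^{q/q_i}$. Then
\begin{equation}\label{congruence}
s(h)\equiv h^q \pmod{A_+}\qquad\text{for all }h\in R,
\end{equation}
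and $K[g_1^q,\dots,g_n^q]\subset s(R)\subset K[g_1,\dots,g_n]$. So $s$ is finite, and the complement of the diagonal in $\Spec(A\otimes_{s(R)}A)$ is homeomorphic to $Y'$. The ideal $I=\ker s$ has height $3$ by (b). It is homogeneous in the graded case, and its radical is prime if $\Spec A$ is irreducible.

Let $Z\subset\Spec R$ be the closure of the image of $Y'$. Outside $Z$ the map $\Spec A\to\Spec R/I$ is finite and surjective with surjective diagonal, so it is a universal homeomorphism. Therefore Frobenius is nilpotent on the $R$-module $C=s_*A/s(R)$ outside $Z$ \cite[Tag 0CNF]{Sta}. For large $m$, the submodule $C'\subset C$ generated by the $p^m$-th powers is then supported on $Z$. It is stable under Frobenius, and Frobenius is nilpotent on $C/C'$. As $Z$ has codimension at least $6$, we get $\cH^i(C)=0$ for $i\leq5$. The long exact sequence and \eqref{duality} now give
\[H^4_I(R)\cong\cH^4(R/I)\cong\cH^4(s_*A)\cong\langle s_*D\rangle .\]
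By (c) and \eqref{congruence}, the map $\kappa^e\colon s_*D\to D$ is $R$-linear. It commutes with $\kappa$, and its kernel and cokernel are killed by $\kappa^e$. Hence $\langle s_*D\rangle\cong\langle D\rangle$. Finally, $I$ may be replaced by its radical.
\end{proof}

\section{A cube of algebras attached to an $F$-finite module}
In this section we fix an $F$-finite module $M$, a root $\beta\colon N\to F(N)$ of $M$, and an integer $r\geq3$. We construct a diagram of finite free $R$-algebras from which $M$ can be recovered by taking homology.

\begin{definition}
A \emph{cube} $X$ is a functor $\sigma\mapsto X_\sigma$ from the subsets of $[r]$, ordered by inclusion, to modules over a ring. For $\pi\subset[r]$, let $\cK_\pi(X)$ be the cochain complex with terms
\[\cK^k_\pi(X)=\bigoplus_{\sigma\supset\pi,\ |\sigma|=k}X_\sigma\]
and the usual simplicial signs. We say that $X$ is \emph{split above $\pi$} if $X_{[r]}$ has a finite basis, each element $b$ of which has a label $\tau_b\supset\pi$, such that for every $\sigma\supset\pi$ the map $X_\sigma\to X_{[r]}$ is an isomorphism onto the span of $\{b\mid\tau_b\subset\sigma\}$.
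\end{definition}

\begin{lemma}\label{split}
If $X$ is split above $\pi$, then $\cK_\pi(X)$ is the direct sum of a contractible complex and a free module placed in degree $r$.
\end{lemma}
\begin{proof}
Each basis element $b$ spans a summand with one copy of the ring for each $\sigma$ between $\tau_b$ and $[r]$. If there is a $j\notin\tau_b$, the maps from $\sigma$ to $\sigma\cup\{j\}$ exhibit this summand as the cone of an isomorphism.
\end{proof}

Choose a resolution $P_\bullet\to N$ by finitely generated free modules, and lift $\beta$ to a chain map $P_\bullet\to F(P_\bullet)$. Then $L^\bullet=\Hom_R(P_\bullet,R)$ is a complex of free modules, with a Frobenius action $\varphi$ that commutes with its differential $\partial_L$.

For $\sigma\subset[r]$, let $C_\bullet(\sigma)$ be the chain complex over $\mathbb F_p$ of the simplex on $\sigma$. It has a basis element $[\tau]$ in degree $|\tau|-1$ for each nonempty $\tau\subset\sigma$. Form the total complex
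\[T_k(\sigma)=\bigoplus_{j\geq0}C_{k+j}(\sigma)\otimes_{\mathbb F_p}L^j,\]
whose differential is $\partial_T=\partial\otimes1+(-1)^i\,1\otimes\partial_L$ on $C_i\otimes L^j$. Define
\[L_\sigma=\coker\big(T_2(\sigma)\to T_1(\sigma)\big).\]
These modules form a cube $L$, and $1\otimes\varphi$ induces compatible Frobenius actions on them, again written $\varphi$.

\begin{lemma}\label{L split}
The cube $L$ is split above every nonempty $\pi$. If $\fp\notin\Supp M$, then $L_\fp$ is split above $\emptyset$.
\end{lemma}
\begin{proof}
If a complex has the form $W\oplus\partial_TW$ for a graded submodule $W$, then the cokernel of its differential in degree $1$ is $W_1$. We apply this twice.

Fix $v\in\pi$. For $\sigma\supset\pi$, the complex $C_\bullet(\sigma)$ is the direct sum of $\mathbb F_p[v]$ and the complexes with basis $[\tau],\partial[\tau]$, where $v\in\tau\subset\sigma$ and $|\tau|\geq2$. The summand $[v]\otimes L^\bullet$ of $T_\bullet(\sigma)$ vanishes in degree $1$. For the other summands take $W=[\tau]\otimes L^\bullet$. This gives
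\[L_\sigma=\bigoplus_{v\in\tau\subset\sigma,\ |\tau|\geq2}[\tau]\otimes L^{|\tau|-2},\]
and we give the label $\tau\cup\pi$ to a basis of the summand indexed by $\tau$.

If $N_\fp=0$, then $L^\bullet_\fp$ is a direct sum of complexes with basis $z,\partial_Lz$, where $z\in L^j_\fp$ for some $j$. For such a summand take $W=C_\bullet(\sigma)\otimes R_\fp z$. It contributes to $(L_\sigma)_\fp$ the basis elements $[\tau]\otimes z$ with $\tau\subset\sigma$ and $|\tau|=j+2$, and we label these by $\tau$.
\end{proof}

\begin{definition}
Let $\gamma\colon L_{[r]}\to R$ be an additive map with $\gamma(gl)=g^p\gamma(l)$. Define a cube of $R$-algebras by
\[B_\sigma=\operatorname{Sym}_R(L_\sigma)\big/\big(l^p-\varphi(l)-\gamma(l)\mid l\in L_\sigma\big).\]
Let $\cB_\bullet$ be the chain complex of $F$-modules with terms $\cB_k=\cH^0(\cK^k_\emptyset(B))$.
\end{definition}

The map $\gamma$ is needed only for Theorem \ref{main}(3); elsewhere one can take $\gamma=0$.

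If $z_1,\dots,z_m$ is a basis of $L_\sigma$, the relations for $l=z_i$ generate all the others, and their leading terms are the $z_i^p$. So $B_\sigma$ is free on the monomials in the $z_i$ whose exponents are all less than $p$. Label such a monomial by the union of $\pi$ and the labels of its variables. This shows that \emph{Lemma \ref{L split} also holds for the cube $B$}. Each $\cB_k$ is a direct limit of free modules, hence flat.

\begin{proposition}\label{homology}
We have $H_0(\cB_\bullet)=H_1(\cB_\bullet)=0$ and $H_2(\cB_\bullet)\cong M$. For every $k<r$, the support of $H_k(\cB_\bullet)$ is contained in $\Supp M$.
\end{proposition}
\begin{proof}
The last assertion follows from Lemma \ref{split}, since $B_\fp$ is split above $\emptyset$ for $\fp\notin\Supp M$.

The constants form a contractible subcomplex of $\cK_\emptyset(B)$, and the quotient $\cK=\cK_\emptyset(B/R)$ consists of free modules. So we may compute with $\cK$. Since $L_\sigma=0$ for $|\sigma|\leq1$, we have $\cK^0=\cK^1=0$, which gives $H_0=H_1=0$.

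For $i<j<k$ we have
\[L_{ij}=[ij]\otimes L^0,\qquad L_{ijk}=([ij]\otimes L^0)\oplus([jk]\otimes L^0)\oplus([ijk]\otimes L^1),\]
and in $L_{ijk}$ there is the relation
\begin{equation}\label{triangle}
[ik]\otimes l=[ij]\otimes l+[jk]\otimes l+[ijk]\otimes\partial_Ll\qquad(l\in L^0).
\end{equation}
Define $\iota\colon L^0\to\cK^2$ by $l\mapsto([ij]\otimes l)_{i<j}$, and $\iota'\colon L^1\to\cK^3$ by $l\mapsto-([ijk]\otimes l)_{i<j<k}$. These maps commute with the differentials by \eqref{triangle}. They commute with Frobenius because $l^p=\varphi(l)$ modulo constants. Dualizing, we get a map
\[H_2(\Hom_R(\cK,R))\to\coker(P_1\to P_0)=N\]
that respects the generating morphisms. It suffices to show that this map is bijective. By Yoneda's lemma, this means that for every $R$-module $U$ the map $\iota$ induces a bijection
\begin{equation}\label{kernels}
\ker(L^0\otimes U\to L^1\otimes U)\longrightarrow\ker(\cK^2\otimes U\to\cK^3\otimes U).
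\end{equation}

We can check this after the faithfully flat extension $R\to R'=B_{[r]}$. Let $\epsilon\colon L_{[r]}\to R'$ be the tautological map. Over $R'$, the substitution $l\mapsto l-\epsilon(l)$ identifies the cube for $\gamma=0$ with the given cube, and it does not change $\iota$ modulo constants. So we may assume that $\gamma=0$.

Fix a basis $z$ of $L^0$. An element of $\cK^2\otimes U$ is a family of polynomials $\alpha_{ij}(z)$ with coefficients in $U$, no constant term, and all exponents less than $p$. Let $u,v,w$ be bases of the three summands of $L_{ijk}$, where $u$ and $v$ are copies of $z$. Each summand is stable under $\varphi$, so any of these groups of variables can be set to zero in $B_{ijk}$. By \eqref{triangle}, the family is a cocycle exactly when
\[\alpha_{ij}(u)+\alpha_{jk}(v)=\alpha_{ik}(u+v+\partial_Lz)\qquad\text{for all }i<j<k,\]
where $\partial_Lz$ is a tuple of linear forms in $w$. Setting $v=w=0$, and then $u=w=0$, shows that all the $\alpha_{ij}$ equal one polynomial $\alpha=\sum_a\alpha_az^a$.

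Setting only $w=0$ gives $\alpha(u+v)=\alpha(u)+\alpha(v)$, and all exponents on both sides are less than $p$. Suppose that $|a|\geq2$ and $a_h>0$. The monomial $u^av_h/u_h$ has coefficient $a_h\alpha_a$ on the left and $0$ on the right, so $\alpha_a=0$. Thus $\alpha$ is linear, that is, $\alpha\in L^0\otimes U$. For a linear $\alpha$ the cocycle condition says precisely that $(\partial_L\otimes1)\alpha=0$. Hence \eqref{kernels} is bijective.
\end{proof}

When $M$ has small support, we can pass to a complete intersection that contains it. This moves $M$ to the next to last position of the complex.

\begin{corollary}\label{shift}
Let $f=f_1,\dots,f_c$ be a regular sequence in $\Ann N$, where $c\geq0$, and let $r=c+3$. Then there is an isomorphism of $F$-modules
\[H_{r-1}\big(\cB_\bullet\otimes_RH^c_{(f)}(R)\big)\cong M.\]
\end{corollary}
\begin{proof}
Tensor $\cB_\bullet$ with the \v{C}ech complex of $f$. Since the $\cB_k$ are flat, we get a spectral sequence of $F$-modules
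\[E_2^{j,-k}=H^j_{(f)}(H_k(\cB_\bullet))\Longrightarrow H_{c+k-j}\big(\cB_\bullet\otimes_RH^c_{(f)}(R)\big).\]
By Proposition \ref{homology}, a nonzero term has either $j=0$ and $2\leq k<r$, or else $k=r$ and $j\leq c$. In the second case $k-j\geq3$. So the only term with $k-j\leq2$ that can be nonzero is $E_2^{0,-2}=M$. No nonzero differential enters or leaves it, and it contributes to degree $c+2=r-1$.
\end{proof}

\section{Cubes and neighborly polytopes}
Corollary \ref{shift} involves only the algebras $B_\sigma$ for which $\sigma$ omits at most two elements of $[r]$. This suggests indexing them by the faces of a polytope with $r$ facets, any two of which meet. Such a polytope can have much smaller dimension than the simplex.

Let $\Pi$ be a simple lattice polytope of dimension $e\geq2$ with $r$ facets, any two of which meet. Let $\Sigma\subset\mathbb R^{e+1}$ be the cone over $\Pi\times\{1\}$, and let $Q=\Sigma\cap\mathbb Z^{e+1}$. The \emph{weight} of a lattice point is its last coordinate. Write $\Sigma=\{\lambda_1\geq0,\dots,\lambda_r\geq0\}$ with linear forms $\lambda_i$, and for $a\in Q$ put
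\[\sigma(a)=\{i\mid\lambda_i(a)>0\}.\]
Then $\sigma(a+b)=\sigma(a)\cup\sigma(b)$. Let $f=f_1,\dots,f_c$ be a regular sequence in $R$, and put $\oR=R/(f)$, $d=n-c$ and $\oB_\sigma=B_\sigma\otimes_R\oR$. Each $\oB_\sigma$ is a subalgebra of $\oB_{[r]}$.

\begin{definition}\label{A}
The algebra attached to $B$, $f$ and $\Pi$ is the subring
\[A=\bigoplus_{a\in Q}\oB_{\sigma(a)}\,\chi^a\]
of the semigroup ring $\oB_{[r]}[Q]$. It is graded by weight, and $A_0=\oR$.
\end{definition}

\begin{proposition}\label{polytope}
The algebra $A$ has dimension $d+e+1$ and is finite over $\oR[t_1,\dots,t_{e+1}]$ for some $t_j\in K[Q]$ of weight $1$. The module $D_{d+e}(A)$ is annihilated by $A_+$, and
\[\langle D_{d+e}(A)\rangle\cong H_{r-1}\big(\cB_\bullet\otimes_RH^c_{(f)}(R)\big).\]
\end{proposition}
\begin{proof}
For each $\tau\subset[r]$, the monomials $\chi^a$ with $\sigma(a)\supset\tau$ span an ideal $J_\tau$ of $K[Q]$, and $A=\sum_\tau\oB_\tau J_\tau$. So $A$ is a finite extension of $\oR[Q]$. The ring $K[Q]$ is integral over the subalgebra generated by the monomials of the vertices of $\Pi$. As $K$ is infinite, $K[Q]$ has a homogeneous system of parameters $t=t_1,\dots,t_{e+1}$ of weight $1$. This proves the first assertion.

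For a face $G$ of $\Sigma$, let $A_G$ be the localization of $A$ at the monomials in $G$. The Ishida complex
\[\cI^k=\bigoplus_{\dim G=k}A_G\qquad(0\leq k\leq e+1)\]
represents $R\Gamma_{(t)}(A)$ \cite[\S6.2]{BH}. It is graded by $\mathbb Z^{e+1}$, and the $p$-th power maps of the rings $A_G$ induce the natural Frobenius action. We compute its component $\cI_b$ of multidegree $b$. Put
\[\pi=\{i\mid\lambda_i(b)<0\},\qquad\rho=\{i\mid\lambda_i(b)>0\},\]
and let $\sigma(G)$ be the set of $i$ for which $\lambda_i$ does not vanish on $G$. The module $(A_G)_b$ is the component of $A$ of multidegree $b+a$, where $a$ is a sufficiently large multiple of a lattice point in the relative interior of $G$. Hence
\[(A_G)_b=\begin{cases}\oB_{\sigma(G)\cup\rho}&\text{if }\sigma(G)\supset\pi,\\0&\text{otherwise.}\end{cases}\]
In particular $\cI_b$ is a complex of finitely generated free $\oR$-modules.

Since $\Pi$ is simple and any two facets meet, $G\mapsto\sigma(G)$ is a bijection from the faces of $\Sigma$ of codimension $j$ to \emph{all} subsets of $[r]$ of size $r-j$, for $j=0,1,2$. Let $X^\rho$ be the cube $\sigma\mapsto\oB_{\sigma\cup\rho}$. After changing the signs of some summands, we can therefore identify
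\begin{equation}\label{three terms}
\big(\cI_b^{e-1}\to\cI_b^{e}\to\cI_b^{e+1}\big)=\big(\cK_\pi^{r-2}(X^\rho)\to\cK_\pi^{r-1}(X^\rho)\to\cK_\pi^{r}(X^\rho)\big).
\end{equation}
Suppose that $b\neq0$, so that $\pi$ and $\rho$ are not both empty. If there is an $i\in\rho$, then $i\notin\pi$ and the maps of $X^\rho$ in the direction $i$ are identities, so $\cK_\pi(X^\rho)$ is contractible. If $\rho=\emptyset$, then $\pi\neq\emptyset$, and Lemma \ref{split} applies to $X^\rho=\oB$. In both cases
\begin{equation}\label{vanishing}
H_e\big(\Hom_{\oR}(\cI_b,\omega_{\oR})\big)=0\qquad(b\neq0).
\end{equation}

Now regard $A$ as a finite module over the polynomial ring $R[t]$. Graded local duality over $R$ identifies $\omega_A^\bullet$ with the weight-graded dual $\RHom_R(R\Gamma_{(t)}(A),\omega_R[n])$. The identification is induced by the residue map $H^{e+1}_{(t)}(\omega_{R[t]})\to\omega_R$, which commutes with the Cartier operators. So the trace of Frobenius on $\omega_A^\bullet$ corresponds to the dual of the Frobenius action on $R\Gamma_{(t)}(A)$. Since $\RHom_R(\oR,\omega_R[n])=\omega_{\oR}[d]$, the part of $D_{d+e}(A)$ of weight $-w$ is
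\[\prod_{b\text{ of weight }w}H_e\big(\Hom_{\oR}(\cI_b,\omega_{\oR})\big).\]
By \eqref{vanishing} only $b=0$ contributes. Thus $D_{d+e}(A)$ lies in weight $0$, and $A_+$ annihilates it.

For $b=0$ we have $\pi=\rho=\emptyset$, and \eqref{three terms} respects Frobenius. By exactness of $\langle-\rangle$, the module $\langle D_{d+e}(A)\rangle$ is the homology in degree $r-1$ of the complex with terms $\cH^c(\cK^k_\emptyset(\oB))$. Finally, the isomorphisms
\[\Ext^c_R(\oB_\sigma,R)\cong\Hom_R(B_\sigma,R)\otimes_R\Ext^c_R(\oR,R)\]
are natural in $\sigma$ and respect the generating morphisms. They identify this complex with $\cB_\bullet\otimes_RH^c_{(f)}(R)$.
\end{proof}

\section{Realization as local cohomology}
We now prove the theorems of the introduction. The theory of Eulerian $\sD$-modules spares us from following degrees through the preceding isomorphisms.

\begin{lemma}\label{Eulerian}
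Every map of $F$-modules between graded $F$-modules preserves degrees.
\end{lemma}
\begin{proof}
Graded $F$-modules are Eulerian \cite[Theorem 4.4]{MZ}. That is, the Euler operators $E_j\in\sD$, $j\geq1$, act on elements of degree $a$ as multiplication by $\binom aj$. Let $\psi$ be the given map, let $z$ have degree $a$, and let $w$ be a nonzero component of $\psi(z)$, of degree $b$. Since $\psi$ is $\sD$-linear, $\binom aj w=\binom bj w$ for all $j$. This forces $a=b$ by \cite[Remark 2.5(1)]{MZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $N$ be a root of $M$. The ideal $\Ann N$ has height at least $8$, so it contains a regular sequence $f_1,\dots,f_8$. Take $c=8$ and $r=11$. The cyclic $4$-polytope with $11$ vertices is simplicial, and any two of its vertices span an edge \cite[Lecture 0]{Zie}. Realize it with rational vertices and with the origin in its interior. A dilation $\Pi$ of its polar is then a simple lattice polytope of dimension $e=4$ with $11$ facets, any two of which meet.

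Let $A$ be the algebra of Definition \ref{A}. Here $d=n-8$, so $d+e+1=n-3$. By Proposition \ref{polytope}, $A$ satisfies the hypotheses of Proposition \ref{projection} with $k=5$. Together with Corollary \ref{shift}, these propositions give an ideal $I$ of height $3$ with
\[H^4_I(R)\cong\langle D_{n-4}(A)\rangle\cong H_{10}\big(\cB_\bullet\otimes_RH^8_{(f)}(R)\big)\cong M.\]

(2) Identify $M$ with $F(M)$, and let $N_0\subset M$ be a root. Let $N$ be generated by the homogeneous components of a finite set of generators of $N_0$. The submodule $F(N)$ is graded and contains $N_0$, so it contains $N$. Hence $N$ is a graded root. Choose $f$, the resolution $P_\bullet$ and the lift of $\beta$ homogeneous, and take $\gamma=0$. Then $\varphi$ multiplies degrees by $p$, so the $\oB_\sigma$ are graded $R$-algebras. Grade $A$ by giving $\chi^a$ degree equal to its weight. Proposition \ref{projection} now yields a homogeneous $I$. The module $H^4_I(R)$ is a graded $F$-module \cite{Zha}, and Lemma \ref{Eulerian} applies.

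(3) It suffices to choose $f$ and $\gamma$ so that $\Spec A$ is irreducible. For large $m$, the elements of $\Ann N$ of degree at most $m$ embed $\Spec R\setminus\Supp N$ in a projective space. Let $f_1,\dots,f_8$ be general elements of this linear system. Since $n\geq9$, Bertini's theorem \cite[\S6]{Jou} shows that $V(f)\setminus\Supp N$ is irreducible of codimension $8$. Every component of $V(f)$ has codimension at most $8$, so none lies in $\Supp N$. Hence $f$ is a regular sequence, and $\oR_{\rm red}$ is a domain of positive dimension. Let $E$ be its fraction field.

Let $z_1,\dots,z_h$ be a basis of $L_{[r]}$. The values $\gamma(z_i)\in R$ can be prescribed freely. The scheme $\Spec(B_{[r]}\otimes_RE)$ is the fiber over $(\gamma(z_i))_i$ of the finite surjective map
\[\mathbb A^h_E\to\mathbb A^h_E,\qquad z\mapsto\big(z_i^p-\varphi(z_i)\big)_i .\]
Hilbert's irreducibility theorem holds over $E$, with specializations taken in $\oR_{\rm red}$ \cite[Proposition 13.4.1]{FJ}. Applying it to the separable part of this map, we find $\gamma$ for which the fiber is a single point. Since $\oB_{[r]}$ is flat over $\oR$, its spectrum is then irreducible. The same follows for $\oB_{[r]}[Q]$ and for its subring $A$.
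\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Take $c=0$ and $r=3$, and let $\Pi$ be a lattice triangle. Then $A_0=R$ and $\dim A=n+3$. By Proposition \ref{polytope} and Corollary \ref{shift}, the module $D=D_{n+2}(A)$ is annihilated by $A_+$ and generates $M$ over $R$. Write $A_0=S/(y_1,\dots,y_6)$ and apply Proposition \ref{projection} over $S$, with $k=3$. We obtain an ideal $I\subset S$ of height $3$ such that $H^4_I(S)$ is the $F$-module generated by $D$ over $S$.

Let $\beta'\colon N'\to F(N')$ be the generating morphism that corresponds to $D$ over $R$. Over $S$ the corresponding morphism is
\[N'\to F(N')\otimes_KK[y_1,\dots,y_6]/(y_1^p,\dots,y_6^p),\qquad z\mapsto\beta'(z)\otimes(y_1\cdots y_6)^{p-1},\]
and this generates $M\otimes_RH^6_{(y_1,\dots,y_6)}(S)$. The graded case is treated as in Theorem \ref{main}(2).
\end{proof}

\begin{corollary}\label{iterated}
Let $\mathcal L$ be the class of $F$-modules that are isomorphic to some $H^4_I(R)$ and have support of codimension at least $8$.
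\begin{enumerate}
\item $\mathcal L$ is closed under $F$-submodules, quotients and extensions.
\item $\mathcal L$ contains $H^{i_1}_{J_1}\cdots H^{i_s}_{J_s}(R)$ for all ideals $J_1,\dots,J_s$ whenever $i_1\geq8$. If these ideals are homogeneous, then $I$ can be chosen homogeneous and the isomorphism degree-preserving.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{main}, $\mathcal L$ consists of all $F$-finite modules $M$ with $\codim M\geq8$, including the zero module. This gives (1). The module in (2) is $F$-finite, and it is a graded $F$-module if the ideals are homogeneous. It vanishes at every prime of height less than $i_1$ by Grothendieck's vanishing theorem.
\end{proof}

\section{Remarks on the codimension and the cohomological degree}
We close by comparing the constants in Theorem \ref{main} with some elementary restrictions.

\begin{remark}\label{low degree}
The degree $4$ cannot be replaced by any $i\leq2$, because for such $i$ a nonzero $H^i_I(R)$ has a prime of height $i$ in its support. For $i\leq1$, nonvanishing forces $I$ to have height $i$, and we localize at a minimal prime of that height. For $i=2$, write $V(I)=V(g)\cup V(J)$ with $J$ of height at least $2$. Then $H^2_I(R)\cong H^2_J(R_g)$. If this is nonzero, then $JR_g$ has a minimal prime of height $2$, and that prime lies in the support.
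\end{remark}

\begin{remark}\label{small codim}
Theorem \ref{main} fails in codimension $3$, even if all cohomological degrees are allowed. Let $n=3$ and $M=H^3_\fm(R)\oplus H^3_\fm(R)$. By Remark \ref{low degree}, an isomorphism $M\cong H^i_I(R)$ would force $i=3$. But the Hartshorne--Lichtenbaum vanishing theorem shows that $H^3_I(R)_\fm$ is either zero or $H^3_\fm(R)$.
\end{remark}

The least codimension from which every $F$-finite module is a local cohomology module of $R$ therefore lies between $4$ and $8$. We have not determined it. Our construction uses Frobenius throughout, and it gives no information in characteristic $0$.

\begin{question}
What is this least codimension? Is every $F$-finite module with support of sufficiently large codimension of the form $H^3_I(R)$?
\end{question}

\end{document}
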